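\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\kev}{k_{\mathrm{even}}}
\newcommand{\kod}{k_{\mathrm{odd}}}
\DeclareMathOperator{\GL}{GL}

\title[The ratio spectrum without Hall's theorem]{The ratio spectrum of Lagrange constants without Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k(x)$ be the Lagrange constant of $x$, and let $M$ be a nonsingular $2\times2$ integer matrix whose entries have no common factor. Answering a question of Lagarias and Shallit, Erazo and Moreira showed that the ratios $k(Mx)/k(x)$, with $x$ badly approximable, fill the interval $[1/|\det M|,|\det M|]$. We give a short elementary proof. It uses continued fractions whose partial quotients are all divisible by $\det M$, and it needs neither Hall's theorem on sums of Cantor sets nor any control of convergents modulo $\det M$.
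\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lagrange constant} of an irrational number $x$ is
\begin{equation*}
    k(x)=\limsup_{q\to\infty}\frac{1}{q\lVert qx\rVert},
\end{equation*}
where $\lVert\cdot\rVert$ is the distance to $\Z$. It is finite exactly when the partial quotients of $x$ are bounded. Such numbers are called \emph{badly approximable}, and they form the set $\Bad$.

A nonsingular integer matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts on the irrationals by $Mx=(ax+b)/(cx+d)$. Building on work of Cusick and Mend\`es France \cite{CM}, Lagarias and Shallit \cite{LS} bounded the effect of this action on $k$.

\begin{theorem}[Lagarias--Shallit]\label{thm:LS}
For every nonsingular $2\times 2$ integer matrix $M$, the ratio spectrum
\begin{equation*}
    \mathcal{V}(M):=\left\{\frac{k(Mx)}{k(x)}:x\in\Bad\right\}
\end{equation*}
is contained in $[1/|\det M|,|\det M|]$.
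\end{theorem}

They asked which ratios occur. The answer was found recently by Erazo and Moreira \cite[Theorem 1.3]{EM}, and the purpose of this note is to prove it more simply.

\begin{theorem}[Erazo--Moreira]\label{thm:main}
If $M$ is a nonsingular $2\times 2$ integer matrix whose entries have greatest common divisor $1$, then
\begin{equation*}
    \mathcal{V}(M)=\left[\frac{1}{|\det M|},|\det M|\right].
\end{equation*}
\end{theorem}

The proof in \cite{EM} first reduces to the map $y\mapsto my$, where $m=|\det M|$. Then, in the manner of Hall \cite{Hall}, it builds a number $y$ in whose expansion two large partial quotients recur. We keep both ideas. The rest of that proof has three ingredients. Hall's theorem on sums of continued fractions with partial quotients at most $4$ supplies the exact values. Connecting words, obtained from generators of a matrix group modulo $m$, put the relevant convergents of $y$ in prescribed residue classes. Finally, Legendre's criterion identifies the good approximations to $my$. Control of residue classes by such words is also central to Tseng's work on rational translations \cite{Tseng}.

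We dispense with these three steps by taking \emph{every} partial quotient of $y$ to be a multiple of $m$. A classical rescaling identity then displays the expansion of $my$, and all that matters about a large partial quotient is whether its position is even or odd (Lemma \ref{lem:parity}). The exact values come from a single induction, which chooses the partial quotients of three numbers in rotation (Lemma \ref{lem:three}). Apart from these two lemmas we use only the textbook facts recalled at the start of Section \ref{sec:proof}.

Choosing the partial quotients of the summands in turn is the idea of Shulga's algorithm \cite{Shulga}, which has two summands and produces unbounded partial quotients; see also \cite{GN}. Sums of more than two continued fractions with restricted partial quotients were studied, for example, in \cite{CL,Hlavka}. No result of these papers is needed here.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

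The following standard facts can be found in \cite[Chapters X and XI]{HW} and \cite[Chapter 1]{CF}. Let $y=[d_0;d_1,d_2,\dots]$. The denominators of its convergents satisfy $Q_{-1}=0$, $Q_0=1$, $Q_j=d_jQ_{j-1}+Q_{j-2}$, and
\begin{equation}\label{eq:series}
    y=d_0+\sum_{j\geq1}\frac{(-1)^{j-1}}{Q_{j-1}Q_j}.
\end{equation}
Perron's formula states that
\begin{equation}\label{eq:Perron}
    k(y)=\limsup_{n\to\infty}\lambda_n(y),\qquad
    \lambda_n(y):=[d_n;d_{n+1},\dots]+[0;d_{n-1},\dots,d_1].
\end{equation}
For $U\in\GL_2(\Z)$, the expansions of $y$ and $Uy$ have a common tail, so $k(Uy)=k(y)$. We also use Dirichlet's theorem in a weak form: for any $\theta,\varepsilon>0$ there are arbitrarily large integers $p,q$ with $|q\theta-p|<\varepsilon$. (For rational $\theta$, take $p/q=\theta$.)

We reduce to multiplication by an integer exactly as in \cite{EM}. If the entries of $M$ have no common factor and $m=|\det M|$, the Smith normal form gives $M=U\left(\begin{smallmatrix}m&0\\0&1\end{smallmatrix}\right)V$ with $U,V\in\GL_2(\Z)$. The substitution $y=Vx$ yields
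\begin{equation}\label{eq:reduction}
    \mathcal{V}(M)=\left\{\frac{k(my)}{k(y)}:y\in\Bad\right\}.
\end{equation}
For completeness we include the deduction of Theorem \ref{thm:LS}, also from \cite{EM}.

\begin{proof}[Proof of Theorem \ref{thm:LS}]
Dividing $M$ by a common factor of its entries preserves $\mathcal V(M)$ and decreases $|\det M|$, so we may use \eqref{eq:reduction}. For every $q\geq1$,
\begin{equation*}
    \frac1m\cdot\frac{1}{q\lVert qy\rVert}\leq\frac{1}{q\lVert qmy\rVert}=m\cdot\frac{1}{(mq)\lVert (mq)y\rVert}.
\end{equation*}
Taking upper limits gives $k(y)/m\leq k(my)\leq mk(y)$.
\end{proof}

From now on the integer $m\geq1$ is fixed. For real $N$, let
\begin{equation*}
    \mathcal{C}_m(N)=\{[0;d_1,d_2,\dots]: 1\leq d_n\leq N\text{ and }m\mid d_n\text{ for all }n\geq1\}\subset\Bad.
\end{equation*}
Write $\kev(y)$ and $\kod(y)$ for the upper limits of $\lambda_n(y)$ along even and odd $n$.

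\begin{lemma}\label{lem:parity}
If $y\in\mathcal{C}_m(N)$, then
\begin{equation*}
    k(y)=\max\{\kev(y),\kod(y)\},\qquad
    k(my)=\max\left\{m\,\kev(y),\frac{\kod(y)}{m}\right\}.
\end{equation*}
\end{lemma}

\begin{proof}
Iterating $c(u+1/v)=cu+1/(v/c)$ gives the classical identity
\begin{equation*}
    c\,[x_0;x_1,x_2,x_3,\dots]=[cx_0;x_1/c,cx_2,x_3/c,\dots]\qquad(c>0)
\end{equation*}
for finite and infinite continued fractions. If $y=[0;d_1,d_2,\dots]$, then
\begin{equation*}
    my=[0;d_1/m,md_2,d_3/m,md_4,\dots].
\end{equation*}
The partial quotients here are positive integers, so this is the simple continued fraction of $my$. Applying the identity to both summands of $\lambda_n$, we get $\lambda_n(my)=m\lambda_n(y)$ for even $n$ and $\lambda_n(my)=\lambda_n(y)/m$ for odd $n$. Now use \eqref{eq:Perron}.
\end{proof}

It remains to prescribe the ratio $\kev(y)/\kod(y)$. The next lemma takes the place of Hall's theorem.

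\begin{lemma}\label{lem:three}
Let $0<\theta\leq1$ and $L\geq16m/\theta$ be real numbers. Every $t\in[2L^{-2},3L^{-2}]$ can be written as
\begin{equation*}
    t=\xi_1+\xi_2-\theta\xi_3\qquad\text{with }\xi_1,\xi_2,\xi_3\in\mathcal{C}_m(L^4).
\end{equation*}
\end{lemma}

\begin{proof}
We look for $\xi_i=[0;a_i,a_{i+3},a_{i+6},\dots]$, $i=1,2,3$. Interleave the denominators of their convergents in the same way:
\begin{equation*}
    q_{-5}=q_{-4}=q_{-3}=0,\quad q_{-2}=q_{-1}=q_0=1,\quad q_n=a_nq_{n-3}+q_{n-6}.
\end{equation*}
Put $(c_1,c_2,c_3)=(1,1,-\theta)$ and $c_{n+3}=-c_n$. By \eqref{eq:series}, we want the series $\sum_{n\geq1}c_n/(q_{n-3}q_n)$ to have sum $t$. Define normalized remainders $r_n$ by
\begin{equation}\label{eq:remainder}
    t-\sum_{j=1}^{n-1}\frac{c_j}{q_{j-3}q_j}=\frac{c_n\,r_n}{q_{n-3}L^{n+1}}.
\end{equation}
Then $r_1=tL^2\in[2,3]$, and subtracting consecutive remainders gives
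\begin{equation}\label{eq:step}
    \frac{L^{n+1}}{q_n}=r_n-h_nr_{n+1},\qquad\text{where }h_n=\frac{c_{n+1}\,q_{n-3}}{c_n\,q_{n-2}\,L}.
\end{equation}
We choose $a_1,a_2,\dots$ successively among the positive multiples of $m$ so that
\begin{equation}\label{eq:induction}
    L^n<q_n\leq L^{n+1}\qquad\text{and}\qquad r_{n+1}\in[2,3].
\end{equation}

Let $n\geq1$, and suppose that $a_1,\dots,a_{n-1}$ have been chosen. They determine $r_n\in[2,3]$ and $h_n$. Since $1\leq q_{n-3}\leq q_{n-2}\leq L^{n-1}$ and $\theta\leq|c_{n+1}/c_n|\leq1/\theta$, we have
\begin{equation*}
    \frac{\theta q_{n-3}}{L^n}\leq|h_n|\leq\frac1{\theta L}<\frac13.
\end{equation*}
Hence the interval $r_n-h_n\cdot[2,3]$, of length $|h_n|$, lies in $[1,4]$. Its image under $u\mapsto L^{n+1}/u$ is a closed interval $J\subset(L^n,L^{n+1}]$ of length at least
\begin{equation*}
    \frac{L^{n+1}}{16}\,|h_n|\geq\frac{\theta L}{16}\,q_{n-3}\geq mq_{n-3}.
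\end{equation*}
So there is a multiple $a_n$ of $m$ with $q_n=a_nq_{n-3}+q_{n-6}\in J$. It is positive because $q_n>L^n>q_{n-6}$. By \eqref{eq:step}, the condition $q_n\in J$ means that $r_{n+1}\in[2,3]$, and \eqref{eq:induction} follows.

The remainder \eqref{eq:remainder} is at most $3L^{-n-1}$ in absolute value, so the series has sum $t$. Finally, $q_{n-3}\geq L^{n-3}$ for all $n\geq1$, whence $a_n\leq q_n/q_{n-3}\leq L^4$.
\end{proof}

\begin{proposition}\label{prop:main}
For every $\theta\in(0,1]$ there exist $N$ and $y\in\mathcal{C}_m(N)$ such that $\kev(y)=\theta\,\kod(y)$.
\end{proposition}

\begin{proof}
Let $\xi_4=[0;b,b,b,\dots]$, and define $L>0$ by $\theta\xi_4=\frac52L^{-2}$. Here $b$ is a multiple of $m$, taken so large that $L\geq16m/\theta$. Put $K=\max\{b,L^4\}$. By Dirichlet's theorem there are multiples $A,B>K+2$ of $m$ with $|\theta B-A|\leq\frac12L^{-2}$. Lemma \ref{lem:three} therefore applies to $t=\theta(B+\xi_4)-A$ and gives
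\begin{equation}\label{eq:ratio}
    A+\xi_1+\xi_2=\theta\,(B+\xi_3+\xi_4),\qquad \xi_1,\dots,\xi_4\in\mathcal{C}_m(K).
\end{equation}

Let $w_{i,j}$ be the word formed by the first $j$ partial quotients of $\xi_i$ after the initial $0$, and let $w_{i,j}^*$ be its reversal. Define
\begin{equation*}
    y=[0;W_1,W_3,W_5,\dots],\qquad
    W_j=(w_{1,j}^*,\,A,\,w_{2,j},\,w_{3,j}^*,\,B,\,w_{4,j}).
\end{equation*}
Then $y\in\mathcal{C}_m(\max\{A,B\})$. The word $W_j$ has even length $4j+2$, with $A$ in position $j+1$ and $B$ in position $3j+2$. Since $j$ is odd, every $A$ has even index in $y$ and every $B$ has odd index.

As $j\to\infty$, the value of $\lambda_n(y)$ at the letter $A$ of $W_j$ tends to $A+\xi_1+\xi_2$, and its value at the letter $B$ tends to $B+\xi_3+\xi_4$. At every other index, $\lambda_n(y)\leq K+2<\min\{A,B\}$. Thus $\kev(y)=A+\xi_1+\xi_2$ and $\kod(y)=B+\xi_3+\xi_4$, and \eqref{eq:ratio} is the required equality.
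\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=|\det M|$ and $\gamma\in[1/m,m]$. Take $y$ from Proposition \ref{prop:main} with $\theta=\gamma/m\leq1$. By Lemma \ref{lem:parity},
\begin{equation*}
    k(y)=\kod(y)\qquad\text{and}\qquad k(my)=\max\{\gamma,1/m\}\,\kod(y)=\gamma\,k(y).
\end{equation*}
So $\gamma\in\mathcal{V}(M)$ by \eqref{eq:reduction}. The opposite inclusion is Theorem \ref{thm:LS}.
\end{proof}

We end with two remarks. The first explains why Lemma \ref{lem:three} has three summands. For $n\geq4$, changing $a_n$ by $m$ moves the $n$th term of the series by about $mL^{-2n-2}$, while the next term has order $L^{-2n-1}$. The spare factor $L$ absorbs $m$, $\theta$ and all numerical constants, so crude estimates suffice. With two summands the same scheme would leave no spare factor.

Second, our construction is aimed only at the ratio. The method of \cite{EM} gives information beyond Theorem \ref{thm:main}, which we do not reprove. It prescribes $k(y)$ and $k(my)$ separately when they are large \cite[Proposition 2.5]{EM}, and its authors indicate how to deduce that each ratio is attained on a set of Hausdorff dimension $1$.

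\end{document}
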